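\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\YY{\mathcal{Y}}
\def\ba{\mathbf{a}}
\def\bb{\mathbf{b}}

\title[On the periods of Browkin expansions of square roots]{On the periods of $p$-adic Browkin continued fractions of square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11J70, 11D88, 11Y65}
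\keywords{$p$-adic continued fractions, period length, square roots of integers}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. We determine all pairs $(k,d)$ for which infinitely many numbers $p^k\sqrt m$, with $m$ an integer prime to $p$, have a Browkin continued fraction of period $d$. In particular, every even $d\ge4$ occurs infinitely often for $k=0$, a case that the known construction of arbitrary even periods cannot reach. We then prove that the square roots of integers with periodic expansion are dense in $\ZZ_p$. More precisely, an arithmetic progression containing a $p$-adic square contains, for every large even $d$, infinitely many integers of either sign whose square root has period $d$. Finally, we show that odd periods exist: the expansion of $71\sqrt{46285202}$ in $\QQ_{71}$ has period $5$, the least odd value possible.
\end{abstract}

\maketitle

\section{Introduction}

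The continued fraction of a real number is periodic exactly when the number is a quadratic irrational, and the expansions of square roots of integers form one of the oldest parts of the theory. In $\QQ_p$ there is no preferred integral part, and different choices lead to the algorithms of Ruban \cite{Rub}, Schneider \cite{Sch} and Browkin \cite{Bro78,Bro01}; see \cite{Rom} for a survey. Browkin's first algorithm, which is the one studied here, terminates on every rational number. Its periodic expansions are less well understood than those of Ruban's algorithm, for which an effective criterion is available \cite{CVZ}.

The question of which periods occur for $\sqrt D$, with $D\in\ZZ$, goes back to Bedocchi \cite{Bed88,Bed89,Bed90}, whose results we quote from \cite{CMT,BMU}. He showed that the periods $1$ and $3$ never occur and that each odd period occurs for at most finitely many $D$, and he found infinite families of periods $2$, $4$ and $6$. Write $D=p^{2k}m$ with $p\nmid m$. Capuano, Murru and Terracini \cite{CMT} built periodic square roots with $k\ge1$ out of certain finite continued fractions, which they called \emph{nice}. They obtained infinite families of period $2^n$ and conjectured the same for every even period. Barbero, Murru and Urani \cite{BMU} recently proved this conjecture by constructing nice continued fractions of every length.

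A square root that comes from a nice continued fraction has an expansion of the shape $[0,a_1,\overline{a_2,\ldots,a_2,2a_1}]$, with a palindrome in the period. So $D$ is divisible by $p^2$, and $a_1$ lies in the middle half of its range. We replace the two halves of the palindrome by two different continued fractions of one rational number. This removes both restrictions.

In the first part of the paper we use this construction to settle the problem for every $p$, $k$ and $d$. Theorem \ref{thm:class} says that \emph{infinitely many $p^k\sqrt m$ have period $d$ if and only if either $d\ge4$ is even, or $d=2$, $k\ge1$ and $p\ge5$}. For even $d\ge6$ the sign of $m$ can be prescribed as well. Apart from the sign, existence for $k\ge1$ follows from \cite{CMT,BMU}, and finiteness for odd $d$ is Bedocchi's. The main new case is $k=0$ with arbitrary even period.

In the second part we impose congruence conditions on $D$. By Theorem \ref{thm:dense}, \emph{every ball of radius $p^{-\nu}$ in $\ZZ_p$ contains infinitely many $\sqrt D$ of each even period $d\ge C\nu$}, where $C$ depends only on $p$. The sign of $D$ and its class modulo any integer prime to $p$ can be prescribed at the same time, and the bound on $d$ is optimal up to the value of $C$. In particular, no congruence or sign condition on $D$ can force $\sqrt D\in\QQ_p$ to be non-periodic.

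In the last section we turn to odd periods, for which we know of no earlier example. Theorem \ref{thm:odd} gives \emph{a square root of an integer with period $5$}. We do not determine which odd $d\ge7$ occur.

\section{Preliminaries and notation}\label{sec:pre}

Throughout, $p$ is an odd prime, $v_p$ is the $p$-adic valuation, and $|\cdot|_p$ and $|\cdot|$ are the $p$-adic and Euclidean absolute values. Implied constants depend only on $p$. Put
\[
R=\ZZ[1/p],\qquad \YY=R\cap(-p/2,p/2),\qquad \YY^*=\{a\in\YY:|a|_p>1\}.
\]
For $\alpha\in\QQ_p$ let $s(\alpha)$ be the unique element of $\YY$ with $|\alpha-s(\alpha)|_p<1$. The \emph{Browkin continued fraction} (BCF) $[a_0,a_1,\ldots]$ of $\alpha$ is defined by
\[
\alpha_0=\alpha,\qquad a_i=s(\alpha_i),\qquad \alpha_{i+1}=\frac1{\alpha_i-a_i},
\]
and it stops if $\alpha_i=a_i$. We have $a_i\in\YY^*$ for $i\ge1$. Conversely, if $a_0\in\YY$, $a_1,\ldots,a_n\in\YY^*$ and $|\xi|_p>1$, then the BCF of $[a_0,\ldots,a_n,\xi]$ consists of $a_0,\ldots,a_n$ followed by the BCF of $\xi$.

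The \emph{period} of $\alpha$ is the least period length of its BCF. Since $s$ is odd, $\alpha$ and $-\alpha$ have the same period. We use the following fact from \cite{Bed88}; see also \cite[Proposition 3.4 and Section 5]{CMT}. If $D\in\ZZ$ and $\sqrt D\in\QQ_p$ has period $d$, then
\begin{equation}\label{eq:preperiod}
\sqrt D=[a_0,a_1,\overline{a_2,\ldots,a_{d+1}}].
\end{equation}

For a word $w=(a_0,\ldots,a_n)$ we put $w^-=(-a_n,\ldots,-a_0)$ and
\[
M(w)=\begin{pmatrix}a_0&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}a_n&1\\1&0\end{pmatrix}
=\begin{pmatrix}A_n&A_{n-1}\\B_n&B_{n-1}\end{pmatrix}.
\]
This matrix has determinant $(-1)^{n+1}$ and acts on the projective line by $M(w)\xi=[a_0,\ldots,a_n,\xi]$. One checks at once that
\begin{equation}\label{eq:rules}
M(0,0)=I,\qquad M(a,0,b)=M(a+b),\qquad M(w)^{-1}=M(0,w^-,0).
\end{equation}
Let $\tau_t=M(t,0)$, which is the translation $\xi\mapsto\xi+t$. Then \eqref{eq:rules} gives
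\begin{equation}\label{eq:fold}
M(w,t,w^-)=M(w)\,\tau_t\,M(w)^{-1}M(0),
\end{equation}
a form of the classical folding lemma (see \cite{PS}).

Suppose now that $a_0\in\YY\cap\ZZ$ and $a_1,\ldots,a_n\in\YY^*$, with $n\ge1$. Put
\[
K_n=-\sum_{i=1}^nv_p(a_i),\qquad U_n=p^{K_n}A_n,\qquad V_n=p^{K_n}B_n.
\]
Then $v_p(B_n)=-K_n$, and $U_n,V_n$ are coprime non-zero integers with $p\nmid V_n$. Moreover,
\begin{equation}\label{eq:inverse}
M(a_0,\ldots,a_n)^{-1}x=\frac{B_{n-1}x-A_{n-1}}{A_n-B_nx}
=-\frac{B_{n-1}}{B_n}+\frac{(-1)^{n+1}}{B_n(A_n-B_nx)}.
\end{equation}
Hence the BCF of $x$ begins with $a_0,\ldots,a_n$ if and only if $|x-A_n/B_n|_p<p^{-2K_n}$.

We also need Browkin's finiteness theorem \cite{Bro78} in a quantitative form.

\begin{lemma}\label{lem:length}
The BCF of a rational number of height at most $H$ has $O(1+\log H)$ terms.
\end{lemma}

\begin{proof}
Put $k_i=-v_p(a_i)$ and write $\alpha_1=x_1/(p^{k_1}x_2)$ in lowest terms, so that $x_1,x_2=O(H)$. As long as the algorithm runs we have $\alpha_i=x_i/(p^{k_i}x_{i+1})$, where the $x_i$ are non-zero integers with
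\[
p^{k_i+k_{i+1}}x_{i+2}=x_i-p^{k_i}a_ix_{i+1}.
\]
Thus $|x_{i+2}|\le|x_i|/9+|x_{i+1}|/2$, and induction gives $1\le|x_i|\le(2/3)^{i-2}\max(|x_1|,|x_2|)$.
\end{proof}

\section{Linked pairs of continued fractions}\label{sec:pairs}

In this section we introduce the pairs of words that will form the two halves of a period, and we describe how they can be prolonged.

\begin{definition}\label{def:linked}
Let $\ba=(a_0,\ldots,a_n)$ and $\bb=(b_0,\ldots,b_l)$ be words over $R$, with $n,l\ge1$. The pair $(\ba,\bb)$ is \emph{linked}, of \emph{length} $n+l$, if
\begin{itemize}
\item[a)] $a_0=-b_0\in\YY\cap\ZZ$;
\item[b)] $a_1,\ldots,a_n$, $b_2,\ldots,b_l$ and $a_1+b_1$ belong to $\YY^*$;
\item[c)] $M(\ba)\infty=M(\bb)\infty$.
\end{itemize}
\end{definition}

For a linked pair, let $(B_n,B_{n-1})$ and $(B'_l,B'_{l-1})$ be the bottom rows of $M(\ba)$ and $M(\bb)$, and put
\[
\beta=B_{n-1}/B_n,\qquad \beta'=B'_{l-1}/B'_l .
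\]
Appending a letter $a$ to $\ba$ replaces $\beta$ by $1/(a+\beta)$, and similarly for $\bb$ and $\beta'$.

The matrix $T=M(\bb)^{-1}M(\ba)$ is upper triangular over $R$, of determinant $(-1)^{n+l}$. So it acts as $\xi\mapsto\kappa\xi+c$ with $\kappa\in\pm p^{2\ZZ}$ and $c\in R$. We call $(\kappa,c)$ the \emph{type} of the pair and $\kappa$ its \emph{multiplier}. Comparing first columns, and using $T(-\beta)=-\beta'$, we find
\begin{equation}\label{eq:type}
\kappa=(-1)^{n+l}(B_n/B'_l)^2,\qquad c=\kappa\beta-\beta'.
\end{equation}
A linked pair is \emph{balanced} if $\kappa=1$ and $|\beta+\beta'|<p/2$.

\begin{example}\label{ex:seeds}
The pair
\begin{equation}\label{eq:seed1}
\ba=\Bigl(\frac{1-p}2,\frac{1-p}p\Bigr),\qquad \bb=\Bigl(\frac{p-1}2,\,1,\,-\frac{p^2-p+1}{p^2}\Bigr)
\end{equation}
is linked, of type $(-p^2,p^2)$, with $\beta'=p^2/(p-1)$. The pair
\begin{equation}\label{eq:seed2}
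\ba=\Bigl(\frac{1-p}2,\frac{p+1}{p^2}\Bigr),\qquad \bb=\Bigl(\frac{p-1}2,\,1,\,\frac1p\Bigr)
\end{equation}
is linked, of type $(-p^{-2},-1)$, with $\beta'=p/(p+1)$. Indeed, the numbers in condition b) all have absolute value less than $3/2$, and condition c) amounts to
\[
1-p+\frac p{1-p}=-\frac{p^2-p+1}{p-1},\qquad 1-p+\frac{p^2}{p+1}=\frac1{p+1}.
\]
\end{example}

Appending words $w,w'$ over $\YY^*$ to $\ba,\bb$ replaces $T$ by $M(w')^{-1}TM(w)$. If this is again an affine map, say $\xi\mapsto\kappa'\xi+c'$, then the new pair is linked, and we write $(\kappa,c)\to(\kappa',c')$. This relation is transitive. The words $w,w'$ realizing it can be chosen in terms of the two types alone.

\begin{lemma}\label{lem:moves}
Let $(\kappa,c)$ be a type, let $a,b\in\YY^*$, and put $f=\kappa a+c-b$.
\begin{itemize}
\item[a)] If $f=0$, appending $(a)$ and $(b)$ gives the type $(1/\kappa,0)$.
\item[b)] If $f=\pm p^i$ with $i\ge1$, appending $(a)$ and $(b,1/f)$ gives the type $(-f^2/\kappa,-f)$.
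\item[c)] If $0\ne f\in p\ZZ$ and the BCF of $1/f$ has $h$ terms, then $(\kappa,c)\to(\kappa,f)$, using $2h+4$ letters in all.
\end{itemize}
Every $f\in R$ with $|f-c|<|\kappa|p/2$ arises from some $a,b\in\YY^*$.
\end{lemma}

\begin{proof}
The matrix $G=M(b)^{-1}TM(a)$ acts by $G\xi=1/(f+\kappa/\xi)$. This gives a), and b) follows from $1/(G\xi-1/f)=-f^2\xi/\kappa-f$.

For c), let $w$ be the BCF of $1/f$, which is a word over $\YY^*$. Since $G\infty=M(w)\infty$, the map $M(w)^{-1}G$ is affine, with some multiplier $\kappa_1\in\pm p^{2\ZZ}$. Hence $M(w)\tau_{\kappa_1t}M(w)^{-1}=G\tau_tG^{-1}$ for all $t$. Choose $t=p^{-j}$ such that $t,\kappa_1t\in\YY^*$, and append $(a,t)$ and $(b,w,\kappa_1t,w^-)$. By \eqref{eq:fold} the new matrix is
\[
M(w,\kappa_1t,w^-)^{-1}GM(t)=M(0)\,G\tau_{-t}G^{-1}\cdot G\,\tau_tM(0)=M(0)GM(0),
\]
which acts as $\xi\mapsto\kappa\xi+f$.

For the last assertion take $b=p^{-j}$ and $a=(f-c+b)/\kappa$ with $j$ large.
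\end{proof}

\begin{proposition}\label{prop:connect}
If $\kappa\ne\pm1$, then $(\kappa,c)\to(-p^2,0)$. Moreover, $(-p^2,0)\to(-p^2,0)$ can be realized with exactly $10$ letters.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:kill}
(\kappa,c)\to(1/\kappa,0)\to(\kappa,0)\qquad\text{whenever }\kappa\ne\pm1.
\end{equation}
The second arrow is Lemma \ref{lem:moves} a). For the first, suppose that $|\kappa|>1$, so that $|\kappa|\ge9$. If $|c|<|\kappa|p/2$, use part a) again. Otherwise choose $f\in p\ZZ$ with the sign of $c$ and $|c|-2p<|f|\le|c|-p$. Part c) replaces $c$ by $f$, and after finitely many such steps part a) applies. If $|\kappa|<1$, apply this argument to $T^{-1}$ and exchange the two appended words.

By \eqref{eq:kill} we may assume that the type is $(\pm p^{2j},0)$ with $j\ge1$. Part b) with $f=p^{j+1}$, followed by \eqref{eq:kill}, leads to $(\mp p^2,0)$. Doing this once or twice, we arrive at $(-p^2,0)$.

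Finally, the path $(-p^2,0)\to(-p^2,p)\to(-p^{-2},0)\to(-p^2,0)$, given by parts c), a), a), uses $6+2+2$ letters.
\end{proof}

The next lemma produces balanced pairs in which the last letter of $\ba$ is free to move in a real interval.

\begin{lemma}\label{lem:balance}
Let $(\ba,\bb)$ be a linked pair, and let $t\in R$ with $|t|_p>p^2$.
\begin{itemize}
\item[a)] Suppose that the type is $(1,0)$ and $\beta>0$. If $4/p<t<p/2$, appending $t$ to both words gives a balanced pair.
\item[b)] Suppose that the type is $(-p^2,c)$ and $0<|\beta'|<2p$, where either $c=0$, or $c=p^2$ and $\beta'>0$. Let $\sigma=\pm1$ be the sign of $-\beta'$. If $\frac4{3p}<\sigma t<\frac3{2p}$, appending $(t+c/p^2)$ to $\ba$ and $(\sigma p-p^2t,\,-\sigma/p)$ to $\bb$ gives a balanced pair.
\end{itemize}
\end{lemma}

\begin{proof}
In both cases the new letters lie in $\YY^*$.

a) The type remains $(1,0)$, and the new value of $\beta+\beta'$ is $2/(t+\beta)\in(0,p/2)$.

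b) By Lemma \ref{lem:moves} b) with $f=-\sigma p$, the new type is $(1,\sigma p)$. By \eqref{eq:type}, the new value of $\beta$ is $1/\mu$ with $\mu=t+c/p^2+\beta=t-\beta'/p^2$, and the new value of $\beta+\beta'$ is $2/\mu-\sigma p$. Since $\frac4{3p}<\sigma\mu<\frac7{2p}$, this has absolute value less than $p/2$.
\end{proof}

\section{A general criterion for periodicity}\label{sec:criterion}

We now turn a balanced pair into infinitely many periodic square roots. For $\ba=\bb$ the following statement is essentially \cite[Theorem 5.6]{CMT}.

\begin{theorem}\label{thm:close}
Let $(\ba,\bb)$ be a balanced pair of length $d=n+l$, and let $\lambda$ be a positive or negative divisor of $U_n$. If $\omega$ is large enough and
\begin{equation}\label{eq:D}
D=\frac{U_n^2-\lambda p^\omega}{V_n^2}
\end{equation}
is an integer, then $D$ has a square root in $\QQ_p$ with BCF
\[
[a_0,a_1,\overline{a_2,\ldots,a_n,z,b_l,\ldots,b_2,a_1+b_1}]
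\]
for some $z\in\YY^*$. Its period is exactly $d$, and $D$ has the sign of $-\lambda$.
\end{theorem}

\begin{proof}
For large $\omega$, the number $D$ has the sign of $-\lambda$ and has a square root $\delta\in\QQ_p$ that tends to $A_n/B_n$ as $\omega\to\infty$. Let $(1,c)$ be the type of the pair, and put
\[
\xi=M(\ba)^{-1}\delta,\qquad \xi^*=M(\ba)^{-1}(-\delta),\qquad z=\xi+\xi^*+c.
\]
By \eqref{eq:inverse}, $|\xi|_p\to\infty$. We have $A_n^2-DB_n^2=\lambda p^{\omega-2K_n}$ and $c=\beta-\beta'$, so the two expressions in \eqref{eq:inverse} give
\begin{equation}\label{eq:z}
z=c+\frac{2(DB_nB_{n-1}-A_nA_{n-1})}{\lambda p^{\omega-2K_n}}
=-\beta-\beta'+(-1)^{n+1}\frac{2U_n}{\lambda V_n}\,p^{2K_n-\omega}.
\end{equation}
Now $\lambda$ divides $U_n$ and is prime to $V_n$, so it divides $D$. The first expression therefore shows that $z\in R$. The second shows that $|z|_p\to\infty$, and that $z\to-\beta-\beta'$ in $\RR$. Thus $z\in\YY^*$ for large $\omega$.

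Next, $M(\bb)^{-1}(-\delta)=T\xi^*=z-\xi$. By \eqref{eq:rules} this reads $z-\xi=[0,-b_l,\ldots,-b_1,-b_0-\delta]$, that is,
\[
\xi=[z,b_l,\ldots,b_1,\delta-a_0].
\]
Put $\eta=[a_2,\ldots,a_n,\xi]$, so that $\delta=[a_0,a_1,\eta]$ and $|\eta|_p>1$. Substituting $\delta-a_0=[0,a_1,\eta]$, we obtain
\[
\eta=[a_2,\ldots,a_n,z,b_l,\ldots,b_2,a_1+b_1,\eta].
\]
These $d$ letters lie in $\YY^*$, so $\delta$ has the stated BCF. For large $\omega$ the letter $z$ occurs only once among them, so the period is exactly $d$.
\end{proof}

It remains to make \eqref{eq:D} integral. We use the device of Barbero, Murru and Urani \cite[Section 3]{BMU}: choose the last letter so that $V_{n-1}$ divides $U_n$ and $V_n$ is a high power of a fixed integer. The next lemma adds control of the sign or of the residue class of $D$.

\begin{lemma}\label{lem:last}
Let $n\ge2$, $a_0\in\YY\cap\ZZ$ and $a_1,\ldots,a_{n-1}\in\YY^*$. Let $\mathcal I\subset(-p/2,p/2)$ be a non-empty open interval, and let $N\ge1$ be prime to $pV_{n-1}$. There is $a_n\in R\cap\mathcal I$ with $|a_n|_p>p^2$ such that
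\[
\lambda_0=(-1)^{n+1}U_n/V_{n-1}
\]
is an integer and whichever we wish of the following holds:
\begin{itemize}
\item[a)] for both $\lambda=\lambda_0$ and $\lambda=-\lambda_0$, the number \eqref{eq:D} is an integer for infinitely many $\omega>0$;
\item[b)] for $\lambda=\lambda_0$ and every $D_0\in\ZZ$, the number \eqref{eq:D} is an integer congruent to $D_0$ modulo $N$ for infinitely many $\omega>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\varepsilon=(-1)^{n+1}$ and $W=V_{n-1}$. After shrinking $\mathcal I$, the interval $\mathcal J=B_{n-1}\mathcal I+B_{n-2}$ does not contain $0$. Since $A_{n-1}$ is invertible in $R/W^2R=\ZZ/W^2\ZZ$, we can choose an integer $g$ with the sign of $\mathcal J$ such that
\[
|g|>1,\qquad p\nmid g,\qquad A_{n-1}g\equiv-\varepsilon\pmod{W^2}.
\]
For a) we also require $|g|$ to be an odd prime modulo which $p$ is not a square. This is possible by Dirichlet's theorem and quadratic reciprocity, because the class of $g$ modulo $p$ is still free once its class modulo $4W^2$ is fixed. For b) we require instead that $N\mid g$.

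There is an $h\ge1$ with the following property:
\begin{itemize}
\item[$(*)$] an integer congruent to a power of $p$ modulo $g^h$ is congruent to a power of $p$ modulo every power of $g$.
\end{itemize}
Indeed, let $\pi>1$ be a power of $p$ with $\pi\equiv1\pmod{4g}$, and put $e_\ell=v_\ell(\pi-1)$ for each prime $\ell\mid g$. Modulo any high power of $\ell$, the class of $\pi$ generates the $\ell$-group of classes congruent to $1$ modulo $\ell^{e_\ell}$. These groups have coprime orders, so $\pi$ generates their product. Thus $h=\max e_\ell$ works.

Let $\phi=2\varphi(W^2)$, where $\varphi$ is Euler's function. As $\log|g|/\log p$ is irrational, there are arbitrarily large $i,j$ with
\[
B:=g^{1+\phi i}p^{-\phi j}\in\mathcal J.
\]
Put $a_n=(B-B_{n-2})/B_{n-1}\in\mathcal I$. We have $A_{n-1}B\equiv-\varepsilon\pmod{W^2}$, while the determinant relation gives $A_{n-1}B_{n-2}\equiv-\varepsilon\pmod W$. Hence $a_n\in R$. Take $i\ge h$, and $j$ so large that $|a_n|_p>p^2$. Then $B_n=B$ and $V_n=g^{1+\phi i}$. From $A_nB_{n-1}=\varepsilon+A_{n-1}B\equiv0\pmod{W^2}$ we get $W\mid U_n$, so $\lambda_0\in\ZZ$. Moreover,
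\[
q:=U_n^2/\lambda_0=\varepsilon U_nW=p^{K_n+K_{n-1}}+\varepsilon U_{n-1}V_n
\]
is congruent to a power of $p$ modulo $g^h$.

a) By $(*)$, $q$ is a power of $p$ modulo $V_n^2$. So is $-1$, since $p$ has even order in the cyclic group $(\ZZ/V_n^2\ZZ)^\times$. Thus both congruences $p^\omega\equiv\pm q\pmod{V_n^2}$ have infinitely many solutions.

b) The integer $\lambda_0$ is prime to $V_n$, hence to $N$. Choose $y\in\ZZ$ with $\lambda_0y\equiv D_0\pmod N$. By $(*)$ there are infinitely many $\omega$ with $p^\omega\equiv q-yV_n^2\pmod{NV_n^2}$. For these, $D=\lambda_0(q-p^\omega)/V_n^2\equiv D_0\pmod N$.
\end{proof}

\section{Square roots with prescribed period}\label{sec:class}

For $k\ge0$ and $d\ge1$, let $S(k,d)$ be the set of integers $m$ prime to $p$ such that $p^k\sqrt m$ lies in $\QQ_p$ and has period $d$. We examine these sets case by case and collect the outcome in Theorem \ref{thm:class}.

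We begin with a necessary condition. Let $D=p^{2k}m$ with $m\in S(k,d)$, write $\sqrt D$ as in \eqref{eq:preperiod}, and put $e=a_{d+1}-a_1$. The rational matrix
\[
M(a_0,\ldots,a_{d+1})M(a_0,a_1)^{-1}=M(a_0,\ldots,a_d,e,-a_0,0)
\]
fixes the irrational number $\sqrt D$. Hence there are $x,y\in R$ with
\begin{equation}\label{eq:sym}
M(a_0,\ldots,a_d,e,-a_0)=\begin{pmatrix}Dy&x\\x&y\end{pmatrix}.
\end{equation}

\subsection{The case $d$ odd}\label{sub:odd}
Here $S(k,d)$ is finite by \cite{Bed90}. We include the short argument. Taking determinants in \eqref{eq:sym} gives $Dy^2=x^2+1$, so $0<D\le(Dy)^2$. All the letters in \eqref{eq:sym} have absolute value less than $p$, so $Dy$ is bounded in terms of $p$ and $d$.

\subsection{The case $d=2$}

\begin{proposition}\label{prop:two}
The set $S(0,2)$ is finite. For $k\ge1$, the set $S(k,2)$ is empty if $p=3$ and infinite if $p\ge5$.
\end{proposition}

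\begin{proof}
Put $h=2a_0$. For $d=2$ the symmetry of \eqref{eq:sym} says that
\begin{equation}\label{eq:two}
e(ha_1a_2+h+a_2)=a_1(a_2-h).
\end{equation}

Let $k=0$, so that $|h|_p=1$. Then \eqref{eq:two} gives $|e|_p=1$, so $e$ and $h$ are non-zero integers of absolute value less than $p$. Fix them, and put $J=he-1$. Equation \eqref{eq:two} becomes $Ja_1a_2+ha_1+ea_2+he=0$, which forces $p\mid J$. As $J$ is odd, $J\ne0,1$. We obtain
\[
(Ja_1+e)(Ja_2+h)=he(1-J)\ne0.
\]
Each factor on the left is a divisor of the right-hand side times an integral power of $p$. Both factors are bounded in $\RR$, so both are also bounded away from $0$. This leaves finitely many $a_1,a_2$, hence finitely many $D$.

Let $k\ge1$, so that $a_0=0$. Then \eqref{eq:two} gives $e=a_1$, so $2a_1=a_3\in\YY$ and $|a_1|<p/4$. The diagonal entries of \eqref{eq:sym} give
\begin{equation}\label{eq:two2}
m(p^ka_1)^2=\frac{a_1a_2}{a_1a_2+2},
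\end{equation}
where $p^ka_1$ is a non-zero integer. If $p=3$, then $|a_1a_2|<9/8$, so $|m|<9/7$. This is impossible, since $\sqrt1$ is rational and $\sqrt{-1}\notin\QQ_3$.

If $p\ge5$, we argue as in \cite{Bed89,CMT}. The pair $\ba=\bb=(0,1+p^{-k})$ is balanced, with $U_1=p^k$ and $V_1=p^k+1$. Theorem \ref{thm:close} applies with $\lambda=1$ and $\omega\equiv2k\pmod{\varphi(V_1^2)}$.
\end{proof}

\begin{remark}
The case $p=3$, $n=1$ must therefore be left out of \cite[Theorem 5.19]{CMT} on periods $2^n$, as it is left out of the conjectures of that paper.
\end{remark}

\subsection{The case $k\ge1$ and $d\ge4$ even}\label{sub:kpos}
Let $\ba=\bb=(0,p^{-k},\ldots,p^{-k})$, with $d/2-1$ letters $p^{-k}$. This pair is linked, of type $(1,0)$ and length $d-2$, and $\beta>0$. Complete it by Lemma \ref{lem:balance} a), choosing the last letter by Lemma \ref{lem:last} a). Theorem \ref{thm:close} with $\lambda=\pm\lambda_0$ shows that $S(k,d)$ has infinitely many elements of each sign.

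\subsection{The case $k=0$ and $d=4$}\label{sub:four}
Consider
\[
\ba=\Bigl(1,\frac{(p-1)^2}{2p},-\frac2p\Bigr),\qquad \bb=\Bigl(-1,\frac{1-p}2,\frac{2p-2}{p^2}\Bigr).
\]
Both $M(\ba)$ and $M(\bb)$ have first column $p^{-2}(-1,\,2p-1)^T$, and $a_1+b_1=(1-p)/(2p)\in\YY^*$. So the pair is linked, with multiplier $1$. It is balanced, because $\beta+\beta'=p(1-p)/(4p-2)$. By Theorem \ref{thm:close} with $\lambda=1$,
\[
\frac{1-p^\omega}{(2p-1)^2}\in S(0,4)
\]
for every large multiple $\omega$ of the order of $p$ modulo $(2p-1)^2$.

\begin{example}
For $p=3$ and $\omega=20$ one finds
\[
\sqrt{-139471376}=\Bigl[1,\frac23,\overline{-\frac23,\frac{25828033}{3^{16}},\frac49,-\frac13}\Bigr].
\]
\end{example}

\subsection{The case $k=0$ and $d\ge6$ even}

\begin{proposition}\label{prop:unit}
For every even $d\ge6$, the set $S(0,d)$ has infinitely many elements of each sign.
\end{proposition}

\begin{proof}
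We first construct linked pairs of every odd length at least $3$ that have $a_0=(1-p)/2$ and satisfy the hypotheses of Lemma \ref{lem:balance} b). Below, $t=p^{-j}$ with $j$ large.

For length $3$ take the pair \eqref{eq:seed1}. For length $5$, append $(t)$ and $(-1-t/p^2)$ to the pair \eqref{eq:seed2}. By Lemma \ref{lem:moves} a) the new type is $(-p^2,0)$, and the new value of $\beta'$ tends to $-(p+1)$ as $j\to\infty$. Given any suitable pair, of type $(-p^2,c)$, append $(t+c/p^2,\,t)$ and $(-p^2t,\,-t/p^2)$. The length grows by $4$, the type becomes $(-p^2,0)$, and the new value of $\beta'$ tends to the old one as $j\to\infty$. This gives all the lengths required.

Complete the pair of length $d-3$ by Lemma \ref{lem:balance} b), choosing the last letter of $\ba$ by Lemma \ref{lem:last} a). Theorem \ref{thm:close} with $\lambda=\pm\lambda_0$ gives infinitely many $D$ of each sign for which $\sqrt D$ has period $d$. They are prime to $p$, since $a_0\ne0$.
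\end{proof}

Together, these cases prove the following classification.

\begin{theorem}\label{thm:class}
Let $p$ be an odd prime, $k\ge0$ and $d\ge1$. There are infinitely many integers $m$ prime to $p$ such that the BCF of $p^k\sqrt m$ has period $d$ if and only if
\begin{itemize}
\item[a)] $d$ is even and $d\ge4$, or
\item[b)] $d=2$, $k\ge1$ and $p\ge5$.
\end{itemize}
If $d\ge4$ is even and $(k,d)\ne(0,4)$, there are infinitely many such $m$ of each sign.
\end{theorem}

\begin{remark}
The assertion on signs does not extend to $d=2$. Let $p=5$, and suppose that $m\in S(1,2)$ is positive. Then \eqref{eq:two2} gives $a_1a_2<-2$, so $4/5<|a_1|<5/4$ and $5a_1=\pm6$. Now $2/(1-36m)=a_1a_2+2\in R$, so $36m-1$ is a power of $5$. This is impossible modulo $4$. We do not know whether $S(0,4)$ has infinitely many positive elements for every $p$.
\end{remark}

\section{Square roots in arithmetic progressions}\label{sec:dense}

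In this section we start from an arbitrary $p$-adic ball. The first step is to reach it with a short linked pair of standard type.

\begin{proposition}\label{prop:start}
Let $\rho\in\ZZ_p$ and $\nu\ge1$. There is a linked pair $(\ba,\bb)$ of length $O(\nu)$ and of type $(1,0)$ or $(-p^2,0)$ such that every number whose BCF begins with $\ba$ lies in $\rho+p^\nu\ZZ_p$.
\end{proposition}

\begin{proof}
Choose an integer $r\equiv\rho\pmod{p^\nu}$ with $p^\nu\le r<2p^\nu$, and let $[a_0,\ldots,a_n]$ be its BCF. Since $r\notin\YY$, we have $n\ge1$. The rational number $a_1+1/(r+a_0)$ has $p$-adic absolute value $|a_1|_p>1$, because its second term is a unit if $a_0\ne0$ and is congruent to $a_1$ modulo $p\ZZ_p$ if $a_0=0$. Write its BCF as
\[
a_1+\frac1{r+a_0}=[a_1+b_1,b_2,\ldots,b_l],
\]
and put $b_0=-a_0$. Then $r=[b_0,\ldots,b_l]$, so $\ba_0=(a_0,\ldots,a_n)$ and $\bb_0=(b_0,\ldots,b_l)$ form a linked pair. The denominator of $a_1$ divides $r-a_0$, so both numbers expanded have height $p^{O(\nu)}$. By Lemma \ref{lem:length}, $n+l=O(\nu)$.

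We next fold this pair so as to bring its type into a finite set. Let $\kappa$ be its multiplier, choose $t=p^{-j}$ with $j\ge\nu$ and $\kappa t\in\YY^*$, and put
\[
\ba_1=(\ba_0,t,-a_n,\ldots,-a_2),\qquad \bb_1=(\bb_0,\kappa t,-b_l,\ldots,-b_2).
\]
By \eqref{eq:inverse}, a number whose BCF begins with $(\ba_0,t)$ is congruent to $r$ modulo $p^\nu$. Let
\[
P=M(\ba_0)\tau_tM(\ba_0)^{-1}=M(\bb_0)\tau_{\kappa t}M(\bb_0)^{-1}.
\]
By \eqref{eq:fold} and \eqref{eq:rules},
\[
M(\ba_1)=P\,M(a_0,a_1,0),\qquad M(\bb_1)=P\,M(b_0,b_1,0).
\]

Suppose first that $a_0=0$. Then $a_1+b_1=s(2a_1)$, so $f=a_1-b_1\in\{0,\pm p\}$. Appending $-a_1$ to both $\ba_1$ and $\bb_1$ gives the matrices $P$ and $PM(0,-f)$. If $f=0$, this is a linked pair of type $(1,0)$. Otherwise we also append $1/f$ to the second word, and we get a linked pair of type $(-p^2,-f)$.

Suppose now that $a_0\ne0$. Then $b_1$ is an integer with $|b_1|<p$, and $J=2a_0b_1-1$ is an odd multiple of $p$. The BCF $w$ of $2a_0/J$ is a non-empty word over $\YY^*$. Append $(-a_1-b_1,w)$ to $\ba_1$ and leave $\bb_1$ unchanged. The two matrices are now
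\[
P\,M(a_0,-b_1,w)\qquad\text{and}\qquad P\,M(b_0,b_1,0).
\]
The first column of $M(b_0,b_1,0)$ is $(b_0,1)^T$. That of $M(a_0,-b_1,w)$ is $-\frac X{2a_0}(b_0,1)^T$, where $X$ is the upper left entry of $M(w)$. So the pair is linked, and its multiplier is not $\pm1$ because $|X|_p>1$. Its type depends only on $a_0$ and $b_1$.

In all cases the type is $(1,0)$, or it belongs to a finite set of types with multiplier different from $\pm1$, and this set depends only on $p$. In the latter case Proposition \ref{prop:connect} leads to $(-p^2,0)$ with $O(1)$ further letters.
\end{proof}

The sign of $D$ will be controlled through the real matrix $M(\ba)$. We write $\|\cdot\|$ for the operator norm.

\begin{lemma}\label{lem:steer}
There is $C_1=C_1(p)$ such that, for every $G\in SL_2(\RR)$ and every integer $h\ge C_1(1+\log\|G\|)$, one has $G=M(t_1,\ldots,t_{2h})$ with real $t_i$ satisfying $|t_i|<1/(2p)$.
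\end{lemma}

\begin{proof}
We have $M(t_1,t_2)=\left(\begin{smallmatrix}1&t_1\\0&1\end{smallmatrix}\right)\left(\begin{smallmatrix}1&0\\t_2&1\end{smallmatrix}\right)$. For $0<t<1/(2p)$, the map $(t_1,\ldots,t_4)\mapsto M(t_1,\ldots,t_4)$ sends $(t,0,-t,0)$ to $I$. The image of its differential there contains the matrix units $E_{12}$, $E_{21}$ and the matrix $\tau_tE_{21}\tau_{-t}$, which span the matrices of trace zero. So the products with four letters cover a neighbourhood of $I$ in $SL_2(\RR)$. Writing $G$ as a rotation times a positive diagonal matrix times a rotation, we see that $G$ is a product of $O(1+\log\|G\|)$ elements of this neighbourhood. Finally, $M(0,0)=I$ allows us to increase $h$.
\end{proof}

\begin{theorem}\label{thm:dense}
For every odd prime $p$ there is a constant $C$ with the following property. Let $\rho\in\ZZ_p$, $\nu\ge1$ and $D_0\in\ZZ$, let $N\ge1$ be prime to $p$, and let $d\ge C\nu$ be even. Then there are infinitely many positive and infinitely many negative integers $D\equiv D_0\pmod N$ having a square root in $\rho+p^\nu\ZZ_p$ whose BCF has period $d$.
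\end{theorem}

\begin{proof}
Take the pair $(\ba,\bb)$ of Proposition \ref{prop:start}, of type $(\kappa,0)$ and length $L=O(\nu)$. Put $\theta=2$ if $\kappa=1$, and $\theta=3$ if $\kappa=-p^2$. By \eqref{eq:type}, $L+\theta$ is even. Without changing the type, we can increase $L$ by $2$ if $\kappa=1$ (Lemma \ref{lem:moves} a)), and by $10$ if $\kappa=-p^2$ (Proposition \ref{prop:connect}). So we may assume that $d=L+4h+\theta$ with $h\in\ZZ$.

Fix $\epsilon=\pm1$, and consider
\[
Z=\begin{pmatrix}2\epsilon p&2\epsilon-\det M(\ba)\\1&1/p\end{pmatrix}.
\]
This matrix has the same determinant as $M(\ba)$, and both entries of its top row have sign $\epsilon$. We have $\log\|M(\ba)^{-1}Z\|=O(\nu)$. If $C$ is large enough, Lemma \ref{lem:steer} therefore gives $Z=M(\ba,t_1,\ldots,t_{2h})$ with real $|t_i|<1/(2p)$.

Replace the $t_i$ by close elements of $R$ with $|t_i|_p>p^2$. Append $(t_1,\ldots,t_{2h})$ to $\ba$ and $(\kappa t_1,\kappa^{-1}t_2,\ldots,\kappa t_{2h-1},\kappa^{-1}t_{2h})$ to $\bb$. By Lemma \ref{lem:moves} a) we get a linked pair of type $(\kappa,0)$ and length $d-\theta$. Write its first word as $(a_0,\ldots,a_{n-1})$; the index $n$ does not depend on $\epsilon$. If the approximation is close enough, then
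\begin{equation}\label{eq:signs}
\epsilon A_{n-1}>0,\qquad \epsilon A_{n-2}>0,\qquad B_{n-1}>0,\qquad 0<\beta<2/p.
\end{equation}
We can also make $V_{n-1}$ prime to $N$. Indeed, $B_{n-1}=t_{2h}B_{n-2}+B_{n-3}$ with $B_{n-2}$ and $B_{n-3}$ coprime in $R$, so it suffices to take $t_{2h}$ in a suitable class modulo $NR$. Every such class meets every open real interval in elements of arbitrarily large $p$-adic absolute value.

Since $\beta'=\kappa\beta$, Lemma \ref{lem:balance} applies: part a) if $\kappa=1$, and part b) with $\sigma=1$ if $\kappa=-p^2$. It gives balanced pairs of length $d$ in which $a_n$ ranges over an interval of positive numbers. Choose $a_n$ by Lemma \ref{lem:last} b). Theorem \ref{thm:close} now gives infinitely many $D\equiv D_0\pmod N$ with a square root of period $d$, and this root lies in $\rho+p^\nu\ZZ_p$. By \eqref{eq:signs}, $A_n=a_nA_{n-1}+A_{n-2}$ has sign $\epsilon$. So these $D$, which have the sign of $-\lambda_0$, have sign $(-1)^n\epsilon$. As $\epsilon$ was arbitrary, both signs occur.
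\end{proof}

\begin{corollary}
The square roots of integers with periodic BCF are dense in $\ZZ_p$, and every finite BCF with $a_0\in\ZZ$ is the beginning of the BCF of one of them. If an arithmetic progression $D_0+N\ZZ$, with $N\ge1$ arbitrary, contains a square of $\ZZ_p$, then for every large even $d$ it contains infinitely many $D$ of each sign for which $\sqrt D$ has period $d$.
\end{corollary}

\begin{remark}
The bound $d\ge C\nu$ is optimal up to the constant. Let $n\ge3$, $\nu=2n+1$ and $\rho=[1,a_1,\ldots,a_n]$, where $a_1=\cdots=a_{n-1}=1/p$ and $a_n=2/p$. The BCF of every element of $\rho+p^\nu\ZZ_p$ begins with these letters. By \eqref{eq:preperiod}, a square root of an integer in this ball with period $d\le n-2$ would have $a_n=a_{n-d}$, which is false. Hence $d\ge(\nu-3)/2$.
\end{remark}

\section{An expansion of odd period}\label{sec:odd}

The finiteness of $S(k,d)$ for odd $d$ leaves open whether these sets are all empty, as they are for $d=1$ and $d=3$ \cite{Bed89,Bed90}. We show that they are not.

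\begin{theorem}\label{thm:odd}
Let $p=71$ and $m=46285202=2521^2+(71\cdot89)^2$, and let $\sqrt m\in\QQ_{71}$ be the root congruent to $36$ modulo $71$. Then the BCF of $71\sqrt m$ is
\[
\Bigl[0,\frac2{71},\overline{-\frac{2517}{71},-\frac{1416}{71},-\frac{1416}{71},-\frac{2517}{71},\frac4{71}}\Bigr].
\]
Hence $5$ is the least odd number that is the period of a square root of an integer for some $p$.
\end{theorem}

\begin{proof}
Put $\alpha_i=(P_i+\sqrt m)/Q_i$, with the values in the following table.
\[
\begin{array}{c|r|r|r}
i&P_i&Q_i/71&71a_i\\\hline
1&0&46285202&2\\
2&92570404&-36727&-2517\\
3&-128545&89&-1416\\
4&2521&89&-1416\\
5&-128545&-36727&-2517\\
6&92570404&46285202&4\\
7&92570404&-36727&
\end{array}
\]
For $1\le i\le6$ we have $P_i+P_{i+1}=a_iQ_i$ and $Q_iQ_{i+1}=m-P_{i+1}^2$. These relations follow from $92570404=2m$ and
\begin{gather*}
2517\cdot36727=2m-128545,\qquad 1416\cdot89=128545-2521,\\
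4m-1=71^2\cdot36727,\qquad 128545^2-m=71^2\cdot89\cdot36727,\qquad m-2521^2=71^2\cdot89^2.
\end{gather*}
Therefore $\alpha_i=a_i+1/\alpha_{i+1}$. Also $71\sqrt m=1/\alpha_1$ and $\alpha_7=\alpha_2$.

We have $P_1=0$ and $P_i\equiv36\pmod{71}$ for $i\ge2$. So every $P_i+\sqrt m$ is a unit, and $|\alpha_i|_p>1$ for all $i$. Every $a_i$ lies in $\YY$, because $2\cdot2517<71^2$. Hence $a_i=s(\alpha_i)$, and the BCF is the one stated. Its period divides $5$ and is not $1$.
\end{proof}

\begin{remark}
By \cite[Proposition 5.1]{CMT}, the square of $[0,a_1,\overline{a_2,a_3,a_3,a_2,2a_1}]$ equals $(A_3^2+A_2^2)/(B_3^2+B_2^2)$. The example was found by keeping the denominator small: here $(V_1,V_2,V_3)=(2,7,170)$. By Section \ref{sub:odd}, an example of odd period cannot belong to an infinite family with $p$ and $d$ fixed. We do not know whether every odd $d\ge5$ occurs for some $p$, nor whether an odd period occurs for every $p$.
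\end{remark}

\begin{thebibliography}{99}

\bibitem{BMU} S. Barbero, N. Murru, M. Urani, \emph{Periodicity and period-length bounds for Browkin $p$-adic continued fractions}, preprint (2026), arXiv:2609.15531.

\bibitem{Bed88} E. Bedocchi, \emph{A note on $p$-adic continued fractions} (Italian), Ann. Mat. Pura Appl. (4) \textbf{152} (1988), 197--207.

\bibitem{Bed89} E. Bedocchi, \emph{Remarks on periods of $p$-adic continued fractions}, Boll. Un. Mat. Ital. A (7) \textbf{3} (1989), 209--214.

\bibitem{Bed90} E. Bedocchi, \emph{Sur le d\'eveloppement de $\sqrt m$ en fraction continue $p$-adique}, Manuscripta Math. \textbf{67} (1990), 187--195.

\bibitem{Bro78} J. Browkin, \emph{Continued fractions in local fields, I}, Demonstratio Math. \textbf{11} (1978), 67--82.

\bibitem{Bro01} J. Browkin, \emph{Continued fractions in local fields, II}, Math. Comp. \textbf{70} (2001), 1281--1292.

\bibitem{CMT} L. Capuano, N. Murru, L. Terracini, \emph{On periodicity of $p$-adic Browkin continued fractions}, Math. Z. \textbf{305} (2023), no.~2. Statement numbers refer to arXiv:2010.07364v1.

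\bibitem{CVZ} L. Capuano, F. Veneziano, U. Zannier, \emph{An effective criterion for periodicity of $\ell$-adic continued fractions}, Math. Comp. \textbf{88} (2019), 1851--1882.

\bibitem{PS} A. J. van der Poorten, J. Shallit, \emph{Folded continued fractions}, J. Number Theory \textbf{40} (1992), 237--250.

\bibitem{Rom} G. Romeo, \emph{Continued fractions in the field of $p$-adic numbers}, Bull. Amer. Math. Soc. \textbf{61} (2024), 343--371.

\bibitem{Rub} A. A. Ruban, \emph{Certain metric properties of the $p$-adic numbers}, Sibirsk. Mat. Zh. \textbf{11} (1970), 222--227.

\bibitem{Sch} T. Schneider, \emph{\"Uber $p$-adische Kettenbr\"uche}, Symposia Mathematica \textbf{4} (1970), 181--189.

\end{thebibliography}

\end{document}
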